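\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\findemo}{\hfill$\square$\par\medskip}
\newtheorem{ethm}{Theorem}[section]
\newtheorem{prop}[ethm]{Proposition}
\newtheorem{erem}[ethm]{Note}
\numberwithin{equation}{section}

\title{A short proof of the Obata-type characterization of Calabi metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\begin{minipage}{140mm}\small
{\bf Abstract.} Ginoux, Habib, Pilca and Semmelmann classified the complete K\"ahler manifolds carrying a convex function with a critical point whose Hessian is $J$-invariant, has at most two eigenvalues and admits the gradient as an eigenvector. We give a short proof, in which the gradient flow is recognized as the dilation of a normal bundle. The proof also exhibits two families of examples which the original statement omits.
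\end{minipage}\end{center}

\section{Introduction and main results}

By a theorem of Obata \cite{Obata}, the equation $\nabla^2u=-u\cdot\Id$ has a nonconstant solution on a connected complete Riemannian manifold only if that manifold is the unit sphere. The K\"ahler analogues of this theorem allow the Hessian a second eigenvalue. With the eigenvalues $-u$ and $-\frac{u+1}{2}$, R.~Molzon and K.~Pinney Mortensen \cite{MPM} and, under weaker assumptions, A.~Ranjan and G.~Santhanam \cite{RS} characterized $\C\mathrm{P}^n$. The eigenvalues $u$ and $\frac{u+1}{2}$, which lead to $\C\mathrm{H}^n$ and to bundles of hyperbolic planes, were studied by G.~Santhanam \cite{San}.

N.~Ginoux, G.~Habib, M.~Pilca and U.~Semmelmann no longer prescribe the eigenvalues. They treat functions without critical points in \cite{GHPS1} and convex functions with a critical point in \cite[Theorem 1.2]{GHPS2}. In the second case the manifold is described either as a Calabi construction over the critical set or as a doubly-warped product completed by a point. Their proof starts from the structure theorem of \cite{GHPS1}, computes the Levi-Civita connection of a Calabi metric and, for an isolated critical point, recognizes the round sphere through a limit of sectional curvatures. The proof given here needs none of these ingredients and handles all cases at once.

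Our standing assumption is the following.
\begin{itemize}
\item[(A)] $(M^{2n},g,J)$ is a connected complete K\"ahler manifold and $u\in C^\infty(M,\R)$ is nonconstant and has a critical point. The Hessian $\nabla^2u$ is nonnegative and $J$-invariant, and at every regular point $\nabla u$ is an eigenvector of $\nabla^2u$, with eigenvalue $\lambda$.
\end{itemize}
We write $N$ for the critical set of $u$, $\omega_N$ for its K\"ahler form and $\pi\colon E=T^\perp N\to N$ for its normal bundle. The fibrewise length is denoted by $r$, and $E_R:=\{r<R\}$ for $0<R\le\infty$. If $\Theta$ is the curvature of $E$ and $v\in E_p$ is nonzero, the real $(1,1)$-form $\kappa_v$ on $T_pN$ is defined by $\langle\Theta(\cdot,\cdot)v,v\rangle=i|v|^2\kappa_v$. For a line bundle, $\kappa=\kappa_v$ is the curvature form.

\begin{ethm}\label{t:main}
Assume {\rm(A)} and that $\nabla^2u$ has at most two eigenvalues $\lambda$ and $\mu$ at every regular point. Then $N$ is a connected totally geodesic K\"ahler submanifold, of complex codimension $k\geq1$, and $\mu$ extends continuously to $M$. After replacing $u$ by $au+b$ with $a>0$, the following holds.
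\begin{enumerate}[i)]
\item Case $k=1<n$. We have $\kappa=c\,\omega_N$ for a function $c\geq0$ on $N$, which is constant if $n\geq3$. The manifold $M$ is biholomorphically isometric to some $E_R$ with K\"ahler form
\[(1+cu)\,\pi^*\omega_N+h(r)\,dr\wedge d^cr,\qquad\text{where } h>0\text{ and }u=\int_0^rs\,h(s)\,ds.\]
Moreover $\mu=\frac{c|\nabla u|^2}{2(1+cu)}$, so that $\mu_{|_N}=0$. When $c$ is constant, this is a Calabi construction, and:
\begin{enumerate}[(a)]
\item if $\mu$ vanishes at one regular point, then $\mu=0$ on $M$ and $E$ is flat;
\item otherwise $E$ is not flat and $N$ is Hodge.
\end{enumerate}
\item Case $k=n$. We have $N=\{p\}$ and $\mu(p)>0$. The manifold $M$ is biholomorphic to $\C^n$ or to a ball, and $M\setminus\{p\}$ is isometric to $(0,\infty)\times\Sph^{2n-1}$ with the metric
\begin{equation}\label{eq:dwp}
dt^2\oplus\rho(t)^2\big(\rho'(t)^2\hat g_{\hat\xi}\oplus\hat g_{\hat\xi^\perp}\big).
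\end{equation}
Here $(\hat g,\hat\xi)$ is the standard Sasaki structure of the unit sphere, $u=\rho^2$, and $\rho$ is smooth and odd with $\rho'(0)=1$ and $\rho'>0$.

Conversely, for every such $\rho$, adding a point to \eqref{eq:dwp} gives a complete K\"ahler manifold. On it $u=\rho^2$ satisfies all the assumptions, with the proviso that $\nabla^2u\geq0$ if and only if $(\rho^2)''\geq0$.
\item Case $1<k<n$. We have $\kappa_v=c(v)\,\omega_N$ with $c(v)\geq0$ for all $v\neq0$. The manifold $M$ is biholomorphically isometric to $E$ with K\"ahler form $\pi^*\omega_N+\frac12dd^cu$, where $u=\frac12r^2$. The eigenvalue $\lambda=1$ has multiplicity $2k$, and $\mu=\frac{cu}{1+cu}$ extends by $0$ to $N$.
\end{enumerate}
\end{ethm}

The assumptions are exactly those of \cite[Theorem 1.2]{GHPS2}, and the cases i)(a), i)(b) and ii) are its cases i), ii)(a) and ii)(b). As in the Calabi construction of \cite{GHPS2}, the metric may live on a disc bundle only. The conclusion differs in three places, where the original statement is not correct as written; counterexamples are given in Note \ref{n:examples}.
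\begin{itemize}
\item Case iii) is absent from \cite{GHPS2}. The proof there takes $\mu$ to be the only eigenvalue on $\{\nabla u,J\nabla u\}^\perp$, and this reading of the assumptions rules out iii).
\item For $n=2$ the function $c$ need not be constant, even with that reading.
\item The converse in ii) does not hold for every odd function $\rho$ that is positive on $(0,\infty)$.
\end{itemize}

The number of eigenvalues plays no role in the geometric part of the proof, which is the following statement.

\begin{ethm}\label{t:normalform}
Assume {\rm(A)}. Then $N$ is a connected totally geodesic K\"ahler submanifold. After replacing $u$ by $au+b$ with $a>0$, there is a biholomorphism from some $E_R$ onto $M$ under which $u$ becomes a function of $r$ and the K\"ahler form becomes $\pi^*\omega_N+d(u\,d^c\log r)$. More precisely, these are the function $u$ and the form $\omega_f$ which Section \ref{ss:calabi} attaches to a profile $f$.
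\end{ethm}

The closest earlier work, apart from \cite{GHPS2}, concerns compact manifolds. Functions with holomorphic geodesic gradient are studied there by A.~Derdzinski and G.~Maschler \cite{DM}, by Derdzinski \cite{Der} and by Derdzinski and P.~Piccione \cite{DP}. They recover the manifold from the normal exponential maps of the critical submanifolds, and Theorem \ref{t:normalform} is a noncompact counterpart of their description. Our radial coordinate is theirs. The conclusions of Step 1 below are found in \cite{DM,Der}, and the limit argument in that step is the one of \cite{Der}. The nonconstant function $c$ in complex dimension $2$ also appears in \cite{Der}.

The shortening has two sources. Convexity reduces the study of normal geodesics to a one-line monotonicity formula. Then the complex structure and the K\"ahler form are both read off by letting the gradient flow contract $M$ onto $N$. For this we borrow the idea of proving normal forms with Euler-like vector fields \cite{BLM,Mei} and that of recovering a vector bundle by differentiating its dilations at $0$ \cite{GR,JR}. None of the results of these papers is used.

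Section \ref{s:prelim} fixes conventions and describes the Calabi construction in arbitrary rank. In Section \ref{s:proof} we compute the Hessian of $u$ for these metrics and then prove both theorems.

\section{Preliminaries}\label{s:prelim}

\subsection{Functions with $J$-invariant Hessian}

We put $\omega=g(J\cdot,\cdot)$ and $d^c\phi=-d\phi\circ J$, and write $X=\nabla u$ and $H=\nabla X=\nabla^2u$. The condition $HJ=JH$ means that $X$ is holomorphic. In that case $JX$ is Killing, because $JH$ is skew-symmetric, and
\begin{equation}\label{eq:basic}
\iota_X\omega=d^cu,\qquad dd^cu=\mathcal{L}_X\omega=2\,\omega(H\cdot,\cdot).
\end{equation}
We use two classical facts. If $K\not\equiv0$ is a Killing field on a connected Riemannian manifold, then each component of its zero set is a closed totally geodesic submanifold of positive codimension, with tangent spaces $\ker\nabla K$ \cite{Kob}. A smooth even function of $r$ is a smooth function of $r^2$ \cite{Whi}.

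\subsection{The Calabi construction on a Hermitian holomorphic vector bundle}\label{ss:calabi}

The construction is due to Calabi \cite{Cal}, see also \cite[Sec. 3.2]{HS}. We parametrize it by the distance to the zero section.

A \emph{profile} is a smooth even function $f\colon\R\to\R$ with $f(0)=0$, $f''(0)=1$ and $f'>0$ on $(0,\infty)$. The function $\frac{1}{f'(s)}-\frac1s$ is then smooth and odd. Hence
\begin{equation}\label{eq:r}
r(t):=t\exp\int_0^t\Big(\frac{1}{f'(s)}-\frac1s\Big)ds\qquad\text{satisfies}\qquad r'(0)=1,\quad\frac{dr}{r}=\frac{dt}{f'(t)},
\end{equation}
and is an odd diffeomorphism from $\R$ onto an interval $(-R,R)$, where $R\leq\infty$.

Let $\pi\colon E\to N$ be any Hermitian holomorphic vector bundle over a K\"ahler manifold, with its Chern connection, and let $\omega_E$ be the flat K\"ahler form of the fibres. Taking $r$ to be the fibrewise length turns $t$, $u:=f(t)$ and $Q:=f'(t)^2$ into functions on $E_R$. The quotients $t/r$, $2u/r^2$ and $Q/r^2$ are smooth and even in $r$, so they are smooth on $E_R$; they equal $1$ on the zero section $N$. With $\theta:=d^c\log r$, formula \eqref{eq:r} gives $du=Q\,dr/r$ and $d^cu=Q\theta$. Define
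\begin{equation}\label{eq:omegaf}
\omega_f:=\pi^*\omega_N+d(u\theta)=\pi^*\omega_N+du\wedge\theta+u\,d\theta .
\end{equation}
Since $u\theta=\frac{u}{2r^2}\,d^c(r^2)$, this closed form is smooth on $E_R$, and it equals $\omega_N\oplus\omega_E$ along $N$.

At a nonzero $v\in E_p$, the connection splits $T_vE=\C v\oplus v^\perp\oplus T_pN$. The forms $dr$ and $\theta$ vanish on the last two summands, and
\[d\theta=0\oplus2r^{-2}\omega_E\oplus\kappa_v .\]
To see this, take holomorphic coordinates $z$ centred at $p$ and a holomorphic frame with Gram matrix $\Id+O(|z|^2)$. In the resulting fibre coordinates $w$ we have $\log r=\log|w|+O(|z|^2)$. At $z=0$, the first term contributes $0\oplus2r^{-2}\omega_E$ to $dd^c\log r$. The second contributes only through its second derivatives in $z$, which give the curvature term $\kappa_v$. Consequently
\begin{equation}\label{eq:blocks}
\omega_f=Qr^{-2}\omega_E\oplus2ur^{-2}\omega_E\oplus(\omega_N+u\kappa_v).
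\end{equation}
The Euler field $r\partial_r$ has the value $v$ at $v$, so the first block gives
\begin{equation}\label{eq:euler}
\iota_{r\partial_r}\omega_f=Q\theta=d^cu .
\end{equation}

\section{Proof of the main result}\label{s:proof}

\subsection{The Hessian of $u$ for Calabi metrics}

Let $c_j$ be the eigenvalues of $\kappa_v$ with respect to $\omega_N$. They depend only on the line $\C v$. By \eqref{eq:blocks}, $\omega_f$ is a K\"ahler form if and only if $1+c_ju>0$ everywhere for all $j$.

\begin{prop}\label{p:hessian}
Assume that $\omega_f$ is a K\"ahler form. Then $\nabla u=r\partial_r$ and $|\nabla u|^2=Q$. The Hessian of $u$ is $J$-invariant, and its eigenvalues on $\C v$, $v^\perp$ and $T_pN$ are respectively
\[\lambda=f''(t),\qquad\sigma=\frac{Q}{2u},\qquad\mu_j=\frac{c_jQ}{2(1+c_ju)} .\]
If $N$ is complete and all $c_j$ are nonnegative, then the metric is complete.
\end{prop}

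\noindent{\it Proof:} By \eqref{eq:euler}, $\nabla u$ is the holomorphic field $r\partial_r$. Since $dQ=2f''du$, we have
\[\tfrac12dd^cu=\tfrac12d(Q\theta)=f''\,du\wedge\theta+\tfrac12Q\,d\theta .\]
By \eqref{eq:basic}, the eigenvalues are obtained by comparing this with \eqref{eq:omegaf} on each summand. If all $c_j\geq0$, then $\pi$ is $1$-Lipschitz by \eqref{eq:blocks}, and so is $t$ because $|dt|=1$. The map $(\pi,t)\colon E_R\to N\times[0,\infty)$ is proper. For complete $N$, closed bounded subsets of $E_R$ are therefore compact.\findemo

\subsection{Proof of Theorem \ref{t:normalform}}

The function $u$ is convex along geodesics, and any two points of $M$ are joined by a geodesic. Hence $N$ is the set of absolute minima of $u$ and is connected. We subtract a constant so that $u_{|_N}=0$. As the zero set of the Killing field $JX$, the set $N$ is a closed totally geodesic submanifold with $TN=\ker H$, and it is complex because $HJ=JH$. Its normal bundle $E$ carries the metric induced by $g$ and the holomorphic structure of $TM_{|_N}/TN$; the Chern connection is the normal connection. On $M\setminus N$ we put $\nu:=X/|X|$.

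\medskip\noindent{\it Step 1: normal geodesics are integral curves of $\nu$.}
Let $e\in E_p$ be a unit vector and $\gamma(t)=\exp(te)$. Then $X_{\gamma(t)}/t\to He$ as $t\to0$, so the identity $HX\wedge X=0$ yields $H^2e\wedge He=0$. Since $H$ restricts to a positive definite automorphism of $E_p$, it follows that $He=ae$ for some $a>0$. The convex function $u\circ\gamma$ thus has positive derivative for $t>0$. So $\gamma$ never returns to $N$, and $g(\nu,\dot\gamma)\to1$ as $t\to0^+$.

Let $Y^\perp$ denote the component of a vector $Y$ orthogonal to $\nu$. From $H\nu=\lambda\nu$ we get $\nabla_Y\nu=|X|^{-1}HY^\perp$, and therefore
\[\frac{d}{dt}\,g(\nu,\dot\gamma)=|X|^{-1}g(H\dot\gamma^\perp,\dot\gamma^\perp)\geq0 .\]
The function $g(\nu,\dot\gamma)$ starts at $1$, does not decrease and cannot exceed $1$. Hence $\dot\gamma=\nu$ for all $t>0$.

\medskip\noindent{\it Step 2: $X$ is the Euler field of $E$.}
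The normal exponential map $\exp^\perp\colon E\to M$ is surjective, since a shortest geodesic from $N$ to a given point is normal to $N$. It is injective: if $x=\exp(te)$ with $t>0$, then by Step 1 the geodesic leaving $x$ with velocity $-\nu$ first meets $N$ at time $t$, with velocity $-e$. It is a local diffeomorphism near the zero section. Since it intertwines the radial shifts $te\mapsto(t+s)e$, for $t,s>0$, with the flow of $\nu$, it is a local diffeomorphism everywhere. So $\exp^\perp$ is a diffeomorphism, and $\exp(te)$ lies at distance $t$ from $N$.

This distance function $t$ is smooth on $M\setminus N$ and satisfies $|\nabla t|\leq1=dt(\nu)$. Thus $\nabla t=\nu$, that is, $du=|X|\,dt$. The level hypersurfaces of $t$ are connected, being bundles of odd-dimensional spheres over $N$. Hence $f(t):=u(\exp(te))$, $t\in\R$, does not depend on the unit normal vector $e$. In particular $f$ is even. By Step 1, $f$ is a profile once we divide $u$ by $f''(0)=a$, and $X=f'(t)\nu$.

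With $R$ and $t=t(r)$ as in Section \ref{ss:calabi}, define
\[\Phi\colon E_R\to M,\qquad\Phi(v):=\exp^\perp\Big(\frac{t}{r}\,v\Big).\]
This is a diffeomorphism whose differential along $N$ is the identity. It pulls $u$ back to $f(t)$, and by \eqref{eq:r} it sends $r\partial_r=f'(t)\partial_t$ to $X$.

\medskip\noindent{\it Step 3: $\Phi$ is biholomorphic.}
For $0\leq s\leq1$, define $\delta_s\colon M\to M$ by $\delta_s(\Phi(v)):=\Phi(sv)$. The map $(s,x)\mapsto\delta_s(x)$ is smooth, including at $s=0$. For $s>0$, $\delta_s$ is the flow of $X$ at time $\log s$, so it is holomorphic.

Let $(z,w)$ be local holomorphic coordinates of $M$ in which $N=\{w=0\}$. Then $(z\circ\pi,dw)$ are holomorphic coordinates on the part of $E$ above this chart, and
\[(z\circ\pi)\circ\Phi^{-1}=z\circ\delta_0,\qquad dw\circ\Phi^{-1}=\frac{\partial}{\partial s}\Big|_{s=0}w\circ\delta_s .\]
Both right-hand sides are holomorphic, because the Cauchy--Riemann equations for $z\circ\delta_s$ and $w\circ\delta_s$ persist at $s=0$ and can be differentiated in $s$. So the diffeomorphism $\Phi^{-1}$ is holomorphic.

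\medskip\noindent{\it Step 4: $\Phi^*\omega=\omega_f$.}
Identify $M$ with $E_R$ by $\Phi$. The form $\beta:=\omega-\omega_f$ is closed, and $\iota_X\beta=0$ by \eqref{eq:basic} and \eqref{eq:euler}. Hence $\mathcal{L}_X\beta=0$, so $\beta=\delta_s^*\beta$ for $0<s\leq 1$ and, in the limit, $\beta=\delta_0^*\beta$. But $\delta_0$ maps $M$ into $N$, where both $\omega$ and $\omega_f$ restrict to $\omega_N$. Therefore $\beta=0$.\findemo

\subsection{Proof of Theorem \ref{t:main}}

By Theorem \ref{t:normalform}, we may take $M=E_R$ and $\omega=\omega_f$, and it remains to count the eigenvalues in Proposition \ref{p:hessian}. The eigenvalue $\sigma$ occurs when $k>1$, and the $\mu_j$ occur when $k<n$. As $t\to0$, we have $\lambda\to1$, $\sigma\to1$ and $\mu_j\to0$, locally uniformly over $N$.

Suppose that $k<n$. Near $N$ the $\mu_j$ differ from $\lambda$, so they coincide with each other. Since $c\mapsto\frac{c}{1+cu}$ is injective, the $c_j$ coincide near $N$. They are constant along rays, so they coincide everywhere. Thus $\kappa_v=c(v)\,\omega_N$, and $c\geq0$ because $H\geq0$.

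\medskip\noindent{\it Case $k=1<n$.}
Here $\mu=\mu_j$, and $c$ is a function on $N$. The form $\kappa=c\,\omega_N$ is closed, so $dc\wedge\omega_N=0$, which forces $dc=0$ when $\dim_\C N\geq2$. Formula \eqref{eq:blocks} is the asserted K\"ahler form with $h=Q/r^2$, and $du=rh\,dr$. Let $c$ be constant. If $\mu$ vanishes at a regular point, then $c=0$, so $\mu=0$ and $E$ is flat. Otherwise $c>0$, so $E$ is not flat and $[\omega_N]=-\frac{2\pi}{c}\,c_1(E)$ is a multiple of an integral class.

\medskip\noindent{\it Case $k=n$.}
Now $N=\{p\}$, the manifold $E_R$ is $\C^n$ or a ball, and $\mu$ tends to $1$ at $p$. The Euclidean metric is $dr^2\oplus r^2\hat g_{\hat\xi}$ on $\C v$ and $r^2\hat g_{\hat\xi^\perp}$ on $v^\perp$. So \eqref{eq:r} and \eqref{eq:blocks} give
\[g=dt^2\oplus f'(t)^2\hat g_{\hat\xi}\oplus2f(t)\,\hat g_{\hat\xi^\perp}.\]
The function $\rho:=t\sqrt{2f/t^2}$ is smooth and odd, with $\rho^2=2f$ and $\rho\rho'=f'$. Hence $\rho'(0)=1$ and $\rho'>0$, and $g$ is the metric \eqref{eq:dwp}. Replacing $u$ by $2u$ gives $u=\rho^2$.

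Conversely, for any such $\rho$ the function $f:=\rho^2/2$ is a profile. Apply Proposition \ref{p:hessian} to the bundle $\C^n$ over a point. It shows that $\omega_f$ is a complete K\"ahler extension of \eqref{eq:dwp}. It also shows that the Hessian of $\rho^2$ is $J$-invariant, with eigenvalue $(\rho^2)''$ on the complex line of the gradient and $2(\rho')^2>0$ on its orthogonal complement.

\medskip\noindent{\it Case $1<k<n$.}
Since $\mu_j=\frac{cu}{1+cu}\,\sigma<\sigma$, the eigenvalue $\lambda$ equals exactly one of $\mu_j$ and $\sigma$ at each regular point. Near $N$ it equals $\sigma$, so by continuity along rays it does so everywhere. The equation $\lambda=\sigma$ reads $2ff''=(f')^2$, which says that $(f')^2/f$ is constant on $(0,\infty)$. Its limit at $0$ is $2$, so $f=t^2/2$. Therefore $r=t$, $R=\infty$, $Q=2u$ and $u\theta=\frac12d^cu$. The claims now follow from \eqref{eq:omegaf} and Proposition \ref{p:hessian}.\findemo

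\begin{erem}\label{n:examples}
{\rm By Proposition \ref{p:hessian}, all data as in i) or iii) occur, provided that $N$ is complete and the profile is convex. The following examples account for the differences with \cite[Theorem 1.2]{GHPS2}.
\begin{enumerate}
\item On flat $\C^3$, the function $u=\frac12(|z_1|^2+|z_2|^2)$ has $\lambda=1$ and $\mu=0$, but $N$ has real codimension $4$.
\item Give the trivial line bundle over the flat plane $N=\C$ the metric $r^2=e^{|z|^4}|w|^2$, and take $f=t^2/2$. Then $c=8|z|^2$, so $\omega_f$ is complete and $u=\frac12r^2$ satisfies all the assumptions. The eigenvalue $\mu=\frac{cu}{1+cu}$ vanishes at the regular points $(0,w)$, $w\neq0$, but not identically. Moreover $\kappa$ is not a constant multiple of $\omega_N$.
\item For $\rho=2t$, the spheres $\{t=\mathrm{const}\}$ in \eqref{eq:dwp} have $4^n$ times the Euclidean volume, so the metric does not extend smoothly to $t=0$. For $\rho=\tanh t$ it does extend, but $\rho^2$ is not convex.
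\end{enumerate}
Finite radii occur as well: the profile $f=\cosh t-1$ gives $r=2\tanh\frac t2$ and $R=2$.}
\end{erem}

\begin{thebibliography}{99}\small
\bibitem{BLM} H.~Bursztyn, H.~Lima and E.~Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. {\bf 754} (2019), 281--312.
\bibitem{Cal} E.~Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 12} (1979), 269--294.
\bibitem{Der} A.~Derdzinski, \emph{Killing potentials with geodesic gradients on K\"ahler surfaces}, Indiana Univ. Math. J. {\bf 61} (2012); arXiv:1104.4132.
\bibitem{DM} A.~Derdzinski and G.~Maschler, \emph{Special K\"ahler-Ricci potentials on compact K\"ahler manifolds}, J. Reine Angew. Math. {\bf 593} (2006), 73--116.
\bibitem{DP} A.~Derdzinski and P.~Piccione, \emph{K\"ahler manifolds with geodesic holomorphic gradients}, Rev. Mat. Iberoam. {\bf 36} (2020), 1489--1526.
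\bibitem{GHPS1} N.~Ginoux, G.~Habib, M.~Pilca and U.~Semmelmann, \emph{An Obata-type characterization of doubly-warped product K\"ahler manifolds}, M\"unster J. Math. {\bf 14} (2021), 295--321.
\bibitem{GHPS2} N.~Ginoux, G.~Habib, M.~Pilca and U.~Semmelmann, \emph{An Obata-type characterization of Calabi metrics on line bundles}, arXiv:2002.08810; published in North-West. Eur. J. Math. {\bf 6} (2020). Statements and numbering refer to the preprint of February 2020.
\bibitem{GR} J.~Grabowski and M.~Rotkiewicz, \emph{Higher vector bundles and multi-graded symplectic manifolds}, J. Geom. Phys. {\bf 59} (2009), 1285--1305.
\bibitem{HS} A.~D.~Hwang and M.~A.~Singer, \emph{A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. {\bf 354} (2002), 2285--2325.
\bibitem{JR} M.~J\'o\'zwikowski and M.~Rotkiewicz, \emph{A note on actions of some monoids}, arXiv:1602.02028.
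\bibitem{Kob} S.~Kobayashi, \emph{Fixed points of isometries}, Nagoya Math. J. {\bf 13} (1958), 63--68.
\bibitem{Mei} E.~Meinrenken, \emph{Euler-like vector fields, normal forms, and isotropic embeddings}, Indag. Math. {\bf 32} (2021); arXiv:2001.10518.
\bibitem{MPM} R.~Molzon and K.~Pinney Mortensen, \emph{A characterization of complex projective space up to biholomorphic isometry}, J. Geom. Anal. {\bf 7} (1997), 611--621.
\bibitem{Obata} M.~Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan {\bf 14} (1962), 333--340.
\bibitem{RS} A.~Ranjan and G.~Santhanam, \emph{A generalization of Obata's theorem}, J. Geom. Anal. {\bf 7} (1997), 357--375.
\bibitem{San} G.~Santhanam, \emph{Obata's theorem for K\"ahler manifolds}, Illinois J. Math. {\bf 51} (2007), 1349--1362.
\bibitem{Whi} H.~Whitney, \emph{Differentiable even functions}, Duke Math. J. {\bf 10} (1943), 159--160.
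\end{thebibliography}

\end{document}
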